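\documentclass[onecolumn]{IEEEtran}

\usepackage[margin=0.7in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\len}{len}

\title{Feasible Permutations for DNA Storage:\\ Worst-Case String Length and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shotgun sequencing reports how often each string of length~$\ell$ occurs in a DNA molecule, and a rank-modulation scheme keeps the data in the order of these counts. Such an order is called feasible if some string induces it. The known codes use strings of length polynomial in~$q^\ell$, where~$q$ is the size of the alphabet. Raviv, Schwartz, and Yaakobi asked what length is needed in order to reach every feasible permutation.

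In this paper the answer is shown to be doubly exponential in~$\ell$. For every fixed~$q\ge3$ it is $(\lambda_q+o(1))^{q^{\ell-1}}$, for a constant $q-1\le\lambda_q\le q$, and uniformly in both parameters it is $q^{q^{\ell-1}+O(q^{\ell-2})}$. For instance, there is a feasible ranking of the DNA strings of length five that no string shorter than~$10^{51}$ induces.

It is also shown that a single permutation can encode an arbitrary system of strict homogeneous linear inequalities. Consequently, deciding feasibility is P-complete, and feasibility is characterized neither by cut conditions nor by forbidden patterns of size~$o(q^\ell)$.
\end{abstract}

\section{Introduction}
DNA is a dense and durable medium in which data has been successfully stored~\cite{Church}. A long molecule is commonly read by \emph{shotgun sequencing}, which returns short fragments of it. In the model of Kiah, Puleo, and Milenkovic~\cite{KPM}, a string over an alphabet of size~$q$ is stored, and the reader obtains a noisy version of its \emph{profile vector}. This vector lists the number of occurrences of each of the $N=q^\ell$ strings of length~$\ell$. One remedy for the noise, proposed in~\cite{KPM}, is \emph{rank modulation}, in which the data is carried by the permutation that sorts the counts.

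Raviv, Schwartz, and Yaakobi~\cite{RSY} studied this scheme for closed strings, with all~$N$ counts taking part in the ranking. The counts form a flow on a DeBruijn graph, so only some permutations, the \emph{feasible} ones, are induced by a string. Their paper gives a necessary condition for feasibility, a linear program that decides it, and a family of feasible permutations whose strings have length polynomial in~$N$ for fixed~$q$. Beeri and Schwartz~\cite{BS} later constructed much larger codes, whose rate tends to $1-\frac1q$ as~$\ell$ grows, with strings of length~$O(N^5)$.

Two basic questions were left open. The first, which is one of the two quantities singled out for further study in~\cite[Sec.~VII]{RSY}, is the value of $\len(\Phi_{q,\ell})$, the least length that suffices for every feasible permutation. The upper bounds of~\cite{RSY,BS} apply only to the permutations that their encoders produce, and to the best of our knowledge no lower bound beyond the trivial~$\Omega(N^2)$ was known. The second question, noted in~\cite{BS}, is how to characterize the feasible permutations.

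In this paper it is shown that the polynomial lengths of the known codes do not extend to the entire feasible set. For all $q\ge3$ and $\ell\ge2$ (Theorem~\ref{thm:uniform}),
\[
q^{(q-5)q^{\ell-2}}\le\len(\Phi_{q,\ell})\le q^{(q+4)q^{\ell-2}} .
\]
For a fixed alphabet, which is the relevant case for DNA, it is shown that (Theorem~\ref{thm:limit})
\[
\len(\Phi_{q,\ell})=(\lambda_q+o(1))^{q^{\ell-1}}\quad\text{as }\ell\to\infty,\qquad\text{where } q-1\le\lambda_q\le q .
\]
The lower bounds rest on the following observation. If a few pairs of counts are required to be equal, then flow conservation at one node multiplies a difference of counts by~$q-1$, and almost all nodes of the graph can be chained in this way. A permutation cannot require two counts to be equal. It can, however, dictate the direction in which each equality fails, and suitable directions only increase the amplification.

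As for the second question, it is shown that feasibility is as general as linear programming. Every cone $\{z\mid Wz>0\}$, with~$W$ an integer matrix, is a linear image of the set of flows that satisfy one permutation, whose size is linear in $\sum_{i,j}|W_{ij}|$ (Theorem~\ref{thm:universal}). It follows that deciding feasibility is P-complete, and that no condition on cuts or on small sub-permutations can be both necessary and sufficient.

These results have relatives outside coding theory. Exponentially large integers are needed to realize some threshold functions~\cite{Hastad,AlonVu} and some systems of shortest paths~\cite{BBW,WangWein}. The parameter that governs the length here is a variant of the circuit imbalance measure of linear programming~\cite{ENV}. Universality is known for flows with equality constraints~\cite{Itai,DKZ} and for transportation polytopes~\cite{DLO}. In those problems the graph or the numerical data can be tailored to the task. In the present one the graph is fixed, and the only input is a total order of its edges.

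The rest of the paper proceeds as follows. Section~\ref{sec:prelim} fixes notation and defines forced ratios. Section~\ref{sec:upper} bounds the length from above, and Section~\ref{sec:lower} constructs permutations that nearly attain this bound. Section~\ref{sec:universal} treats the characterization of feasibility, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\Sigma\triangleq\bZ_q$ with $q\ge3$, $\ell\ge2$, $N\triangleq q^\ell$, $n\triangleq q^{\ell-1}$, and $[m]\triangleq\{1,\ldots,m\}$. (For $q=2$ there are no feasible permutations~\cite{RSY}.) Let $G\triangleq G_q^{\ell-1}$ be the DeBruijn graph with node set $V\triangleq\Sigma^{\ell-1}$ and edge set $E\triangleq\Sigma^\ell$, in which an edge leads from its $(\ell-1)$-prefix to its $(\ell-1)$-suffix. An edge \emph{touches} a set of nodes if at least one of its endpoints is in the set. An assignment~$x$ of real numbers to edges is \emph{balanced} at a node~$v$ if
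\[
\sum_{\sigma\in\Sigma}x(\sigma v)=\sum_{\sigma\in\Sigma}x(v\sigma).
\]
A \emph{circulation} is a vector in~$\bR^E$, possibly with negative entries, that is balanced at every node. The circulations form a space~$L$ of dimension $N-n+1$, which contains the all-ones vector~$\one$.

The profile vector~$p_X$ of a closed string~$X$ counts the cyclic occurrences in~$X$ of each element of~$E$. A permutation is a list $\pi=(\pi_1,\ldots,\pi_N)$ of all edges, and~$x$ \emph{satisfies}~$\pi$, written $x\vDash\pi$, if $x(\pi_1)<\cdots<x(\pi_N)$. If $p_X\vDash\pi$ for some~$X$ then~$\pi$ is \emph{feasible}, and $\len(\pi)$ is the least length of such an~$X$. The set of feasible permutations is~$\Phi_{q,\ell}$, and $\len(\Phi_{q,\ell})\triangleq\max_{\pi\in\Phi_{q,\ell}}\len(\pi)$. This number is denoted by $\len(\mathcal{F}_{q,\ell})$ in~\cite{RSY}. The \emph{rate} of a set~$S$ of permutations is $\log|S|/\log N!$.

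The following known facts are used.
\begin{itemize}
\item[(F1)] A profile vector is a circulation whose entries sum to the length of the string, and every circulation with positive integer entries is a profile vector~\cite[Sec.~II]{RSY}.
\item[(F2)] A permutation is feasible if and only if some circulation satisfies it~\cite[Sec.~IV]{RSY}. Negative entries are harmless, since $\one\in L$.
\item[(F3)] The set $\Phi_{q,\ell}$ is nonempty~\cite[Sec.~V]{RSY}. Hence no two coordinates coincide on all of~$L$, and the circulations with distinct entries are dense in~$L$.
\item[(F4)] A square $\{0,\pm1\}$-matrix with at most one~$1$ and at most one~$-1$ in each row has determinant $0$ or~$\pm1$. Consequently, for every $x\in L$ there is an integer $p\in L$ with $\lfloor x\rfloor\le p\le\lceil x\rceil$ entrywise~\cite[Ch.~19]{Schrijver}.
\end{itemize}

Circulations will be specified on a subset of the edges and completed by the next lemma. For a node $v=v_1\cdots v_{\ell-1}$ let $\phi(v)\triangleq v_2\cdots v_{\ell-1}0$.

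\begin{lemma}\label{lem:extend}
Let $(C,H)$ be a subgraph of~$G$ that is connected when directions are ignored. Every assignment to $E\setminus H$ that is balanced outside~$C$ extends to a circulation. In particular, if $Z\subsetneq V$ and $V\setminus Z$ is closed under~$\phi$, then every assignment to the edges touching~$Z$ that is balanced on~$Z$ extends to a circulation.
\end{lemma}
\begin{IEEEproof}
With the value zero on~$H$, the excesses of the nodes vanish outside~$C$ and sum to zero. They can be cancelled by using~$H$, since the incidence vectors of a connected graph span all zero-sum vectors on its nodes. In the second claim, the subgraph induced by $V\setminus Z$ is connected, because the path $v,\phi(v),\phi^2(v),\ldots$ reaches~$0^{\ell-1}$.
\end{IEEEproof}

\begin{definition}\label{def:forced}
A \emph{tie} is an equation $x(e)=x(e')$ with $e,e'\in E$. A number $R>0$ is \emph{forced} if there exist a set~$\cT$ of ties and edges $a,b,c,d$ such that
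\begin{enumerate}
\item every circulation that satisfies~$\cT$ has $x(a)-x(b)=R\,(x(c)-x(d))$, and
\item some circulation~$x^*$ that satisfies~$\cT$ has $x^*(c)>x^*(d)$.
\end{enumerate}
The tuple $(\cT,a,b,c,d)$ is a \emph{witness} for~$R$. The largest forced number is denoted by~$\kappa_{q,\ell}$.
\end{definition}

There are finitely many witnesses, each determines its~$R$, and the number~$1$ is forced. Hence $\kappa_{q,\ell}$ is well defined, and $\kappa_{q,\ell}\ge1$.

\section{Upper Bound}\label{sec:upper}
The length is first bounded in terms of~$\kappa_{q,\ell}$, which is then bounded by a determinant.

\begin{lemma}\label{lem:lenkappa}
$\len(\Phi_{q,\ell})\le2N^2\kappa_{q,\ell}$.
\end{lemma}
\begin{IEEEproof}
For a feasible~$\pi$, consider the pointed polyhedral cone
\[
K\triangleq\{x\in L\mid 0=x(\pi_1)\le x(\pi_2)\le\cdots\le x(\pi_N)\}.
\]
It contains a point at which all the inequalities are strict. Hence, for every $i\in[N-1]$ there is a point~$x^i$ on an extreme ray of~$K$ with $x^i(\pi_{i+1})-x^i(\pi_i)=1$.

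Suppose that $x\in L$ satisfies all the ties that~$x^i$ does, and let $x'\triangleq x-x(\pi_1)\one$. Then $x^i\pm\varepsilon x'\in K$ for a small $\varepsilon>0$, so~$x'$ is a multiple of~$x^i$. Therefore
\[
x(\pi_N)-x(\pi_1)=x^i(\pi_N)\cdot(x(\pi_{i+1})-x(\pi_i)).
\]
Thus $x^i(\pi_N)$ is forced, and all entries of~$x^i$ lie in $[0,\kappa_{q,\ell}]$.

Along~$\pi$, the circulation $\one+2\sum_ix^i$ increases by at least~$2$ at every step. Rounding it by~(F4) moves each entry by less than~$1$. The result is an integer circulation that satisfies~$\pi$, with entries between~$1$ and $2+2(N-1)\kappa_{q,\ell}\le2N\kappa_{q,\ell}$. The claim follows from~(F1).
\end{IEEEproof}

\begin{lemma}\label{lem:det}
$\kappa_{q,\ell}\le q^{n-1}$.
\end{lemma}
\begin{IEEEproof}
Let $(\cT,a,b,c,d)$ be a witness for~$R$, and partition~$E$ into the equivalence classes that~$\cT$ generates. Index coordinates by the classes other than that of~$b$. Let~$\mathbf{e}_f$ be the unit vector of the class of the edge~$f$, or zero if this is the class of~$b$. The circulations that satisfy~$\cT$ and vanish at~$b$ correspond to the kernel of the matrix~$M$ whose row $v\in V$ is
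\[
\sum_{\sigma\in\Sigma}(\mathbf{e}_{\sigma v}-\mathbf{e}_{v\sigma}).
\]
The rows sum to zero, so the rank of~$M$ is at most $n-1$. By multilinearity in the rows, an $r\times r$ minor of~$M$ is a sum of~$q^r$ determinants of the type in~(F4). Hence it is at most~$q^r$ in absolute value.

The kernel contains $x^*-x^*(b)\one$, and it is spanned by its nonzero vectors of minimal support. Therefore some such vector~$x$ has $x(c)\ne x(d)$. If its support consists of $r+1$ classes, then the corresponding columns have rank $r\le n-1$. By Cramer's rule, $x$ can be scaled so that its nonzero entries are, up to sign, $r\times r$ minors of~$M$. Then~$x$ is integral, and $R=|x(a)|/|x(c)-x(d)|\le q^{n-1}$.
\end{IEEEproof}

The two lemmas combine to give the following.

\begin{theorem}\label{thm:upper}
For all $q\ge3$ and $\ell\ge2$, $\len(\Phi_{q,\ell})\le2q^{q^{\ell-1}+2\ell-1}$.
\end{theorem}

\section{Constructions of Long Permutations}\label{sec:lower}
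The constructions in this section produce forced numbers. The next lemma turns them into permutations.

\begin{lemma}\label{lem:convert}
If~$R$ is forced, then some feasible permutation has $\len(\pi)\ge R$. Moreover, if a witness for~$R$ mentions only edges from a set~$J$ of size at most $N-n+1$, then there are at least $(N-n+1-|J|)!$ such permutations.
\end{lemma}
\begin{IEEEproof}
Regard each tie as the linear functional $x(e)-x(e')$ on~$L$, and choose among them a basis $\alpha_1,\ldots,\alpha_r$ of their span. The functional $x(a)-x(b)-R(x(c)-x(d))$ vanishes on their common kernel, and hence
\begin{equation}\label{eq:comb}
x(a)-x(b)=R\,(x(c)-x(d))+\sum_{i=1}^r\beta_i\alpha_i(x)\qquad\text{for all }x\in L,
\end{equation}
with suitable $\beta_i\in\bR$. After exchanging the two sides of some ties, all~$\beta_i$ are nonnegative. Let
\[
O\triangleq\{x\in L\mid x(c)>x(d)\text{ and }\alpha_i(x)>0\text{ for all }i\}.
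\]
By linear independence there is $h\in L$ with $\alpha_i(h)=1$ for all~$i$, and then $x^*+\varepsilon h\in O$ for a small $\varepsilon>0$. Thus~$O$ is nonempty and open in~$L$, and by~(F3) it contains a circulation with distinct entries. By~(F2), the permutation~$\pi$ that this circulation satisfies is feasible.

The set~$O$ is defined by comparisons between entries, so it contains every profile vector $p\vDash\pi$. Since~$p$ is integral and nonnegative, \eqref{eq:comb} gives $p(a)\ge R(p(c)-p(d))\ge R$. Hence $\len(\pi)\ge R$.

For the second claim, the circulations that vanish on~$J$ form a space of dimension at least $N-n+1-|J|$. They therefore take arbitrary values on some set~$I$ of that many edges. Adding such a circulation to a point of~$O$ keeps it in~$O$, so every order of~$I$ is attained in~$O$. A small perturbation makes all entries distinct, and the argument above applies.
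\end{IEEEproof}

\begin{corollary}\label{cor:sandwich}
$\kappa_{q,\ell}\le\len(\Phi_{q,\ell})\le2N^2\kappa_{q,\ell}$.
\end{corollary}

\subsection{A construction for large~$q$ and any~$\ell$}
For $w\in\Sigma^{\ell-2}$, the~$q$ nodes~$w\tau$ have the same in-neighbors, namely the~$q$ nodes~$\sigma w$. The construction gives two nodes of the form~$w\tau$ the same incoming values on all edges but one, and subtracts their balance equations.

Define the \emph{label} of a node~$v$ to be $v_{\ell-1}-v_1\in\bZ_q$ if $\ell\ge3$, and to be~$v$ itself if $\ell=2$. For every~$w$, each label appears once among the nodes~$\sigma w$ and once among the nodes~$w\tau$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:cycle}
If $\Lambda\subseteq\bZ_q$ contains two consecutive residues, then the nodes with labels in~$\Lambda$ form the node set of a simple directed cycle in~$G$.
\end{lemma}

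\begin{lemma}\label{lem:largeq}
For $q\ge5$ and $\ell\ge2$, $\kappa_{q,\ell}\ge(q-1)^{(q-3)q^{\ell-2}-1}$.
\end{lemma}
\begin{IEEEproof}
Call the nodes with label $0$ or~$1$ \emph{routers}, and those with label~$2$ \emph{references}. By Lemma~\ref{lem:cycle}, the remaining $m\triangleq(q-3)q^{\ell-2}$ nodes form a cycle $u_1,\ldots,u_m$. Let $\xi_i\triangleq(1-q)^{m-i}$, and for $w\in\Sigma^{\ell-2}$ let~$S_w$ be the sum of~$\xi_i$ over all~$i$ such that~$u_i$ ends with~$w$. Let~$C$ consist of the routers and~$u_1$, and let~$H$ be the set of edges that lead from a router into~$C$. On $E\setminus H$ define~$x^*$ as follows.
\begin{itemize}
\item The edge of the cycle that leaves~$u_i$ gets~$0$, and the other $q-1$ edges that leave~$u_i$ get~$\xi_i$.
\item Every edge that leaves a reference gets~$0$.
\item An edge outside~$H$ that leaves a router~$\sigma w$ gets~$-S_w$ if the label of the router is~$0$, and gets~$0$ otherwise.
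\end{itemize}
A reference with prefix~$w$ receives $S_w-S_w=0$ and emits~$0$. For $i\in[m-1]$, a node~$u_{i+1}$ with prefix~$w$ receives $(S_w-\xi_i)-S_w=-\xi_i$ and emits $(q-1)\xi_{i+1}=-\xi_i$. Thus~$x^*$ is balanced outside~$C$. The graph $(C,H)$ is connected, by Lemma~\ref{lem:cycle} and since~$u_1$ has a router as an in-neighbor. Hence~$x^*$ extends to a circulation by Lemma~\ref{lem:extend}.

Let~$\cT$ consist of all the ties that~$x^*$ satisfies, and let $x\in L$ satisfy~$\cT$. After subtracting a multiple of~$\one$, the vector~$x$ vanishes wherever~$x^*$ does. Let~$t_i$ be its value wherever~$x^*$ equals~$\xi_i$. Compare~$u_{i+1}$ with the reference that has the same $(\ell-2)$-prefix. Every in-neighbor sends them equal values, except for~$u_i$, which sends~$0$ to the former and~$t_i$ to the latter. Subtracting their balance equations gives $-t_i=(q-1)t_{i+1}$. Hence $t_1=(1-q)^{m-1}t_m$. Since $\xi_m=1$, the number $(q-1)^{m-1}$ is forced.
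\end{IEEEproof}

\begin{example}
Let $q=6$ and $\ell=2$, so that $(u_1,u_2,u_3)=(3,4,5)$ and $(\xi_1,\xi_2,\xi_3)=(25,-5,1)$. With $x^*(\sigma\tau)$ written in row~$\sigma$ and column~$\tau$, one possible completion is
\[
x^*=\begin{pmatrix}
0&0&-21&105&-21&-21\\
21&0&0&0&0&0\\
0&0&0&0&0&0\\
25&25&25&25&0&25\\
-5&-5&-5&-5&-5&0\\
1&1&1&0&1&1
\end{pmatrix}.
\]
Columns $4$ and~$5$ each differ from column~$2$ in a single entry, and this forces the ratio~$25$.
\end{example}

\begin{theorem}\label{thm:uniform}
For all $q\ge3$ and $\ell\ge2$,
\[
q^{(q-5)q^{\ell-2}}\le\len(\Phi_{q,\ell})\le q^{(q+4)q^{\ell-2}}.
\]
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:upper}, since $2\ell\le4q^{\ell-2}$. The lower bound is trivial for $q\le5$. For larger~$q$ we have $\log_q(q-1)\ge1-\frac1{(q-1)\ln q}\ge1-\frac1q$. Hence, Corollary~\ref{cor:sandwich} and Lemma~\ref{lem:largeq} give
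\[
\log_q\len(\Phi_{q,\ell})\ge(q-4)q^{\ell-2}\left(1-\frac1q\right)\ge(q-5)q^{\ell-2}.
\]
\end{IEEEproof}

\subsection{A construction for any~$q$ and large~$\ell$}
The previous construction leaves $3/q$ of the nodes unused, which is too many when~$q$ is small. The next one uses almost all nodes, by arranging them in layers according to the position of a marker. Markers were used in a similar way in the VLSI decomposition of DeBruijn graphs~\cite{CDMP}.

Fix $1\le k\le\ell-2$. The \emph{level} of a string is the number of symbols that follow its last occurrence of~$0^k$, and it is infinite if there is no such occurrence. Let $h\triangleq\ell-1-k$, let~$A$ be the set of nodes whose level is in~$[h]$, and let $\delta\triangleq|V\setminus A|/n$.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item In any DeBruijn graph, if a node has a finite level $i\ge1$, then all of its in-neighbors have level $i-1$.
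\item In any DeBruijn graph, if the level of $\phi(v)$ is in~$[h]$, then so is the level of~$v$.
\item For fixed~$q$, one can choose $k=k(\ell)$ so that $\delta\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
An in-neighbor is obtained by deleting the last symbol and prepending another. This keeps the last marker and creates no later one, which proves~1). A string that ends with~$0$ cannot have level~$1$, so~2) follows from~1). A node outside~$A$ either ends with~$0^k$ or does not contain it. Therefore $\delta\le q^{-k}+(1-q^{-k})^{\lfloor(\ell-1)/k\rfloor}$, and~3) follows by letting~$k$ grow slowly.
\end{IEEEproof}

\begin{lemma}\label{lem:layers}
For every $0\le t\le|A|$, some number $R\ge(3/8)^h(q-1)^t$ is forced by a witness that mentions at most $2qt+2$ edges.
\end{lemma}
\begin{IEEEproof}
Let~$c$ and~$d$ be the loops~$1^\ell$ and~$0^\ell$, which do not touch~$A$, and set $x^*(c)=1$ and $x^*(d)=0$. The nodes of~$A$ are treated one at a time, level after level, as follows.

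If the current node has level~$1$, its incoming edges get the value~$0$ and are tied to~$d$. Otherwise they already have values, by Lemma~\ref{lem:levels}. Let~$\mu$ be the average of the~$q$ incoming values. Among all edges that have values, choose one whose value~$\nu$ is farthest from~$\mu$. Give the value~$\nu$ to $q-1$ of the outgoing edges, and tie them to the chosen edge. The last outgoing edge gets
\begin{equation}\label{eq:pivot}
\mu-(q-1)(\nu-\mu),
\end{equation}
which balances the node. The averages~$\mu$ of all nodes in a level are known when the level begins, and its nodes are treated in nondecreasing order of~$\mu$.

In the end, $x^*$ is balanced on~$A$. By Lemma~\ref{lem:levels} the set $V\setminus A$ is closed under~$\phi$, so~$x^*$ extends to a circulation. Loops do not affect balance, and hence~$c$ and~$d$ can keep their values.

Let~$\cT$ consist of the ties made for the first~$t$ nodes. Let~$J$ be the set of edges that have values at that time, so that $|J|\le2qt+2$. By induction on the treated nodes, every $x\in L$ that satisfies~$\cT$ has
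\[
x(e)-x(d)=x^*(e)\,(x(c)-x(d))\qquad\text{for all }e\in J.
\]
Hence the \emph{spread} of~$x^*$ on~$J$, that is, its maximum minus its minimum, is forced.

It remains to estimate the spread, which is initially~$1$. Suppose that it equals~$D$ at the beginning of a level, and that $s\ge1$ nodes of this level are treated, with averages $\mu_1\le\cdots\le\mu_s$. Let~$\rho_i$ be the value of $|\nu-\mu|$ at the $i$-th of them. All the~$\mu_i$ lie between the minimum and the maximum at the beginning of the level, so $\rho_1\ge D/2$ and $\rho_1\ge\mu_s-\mu_1$. The value~\eqref{eq:pivot} is at distance $(q-1)\rho_i$ from~$\mu_i$, and thus $\rho_{i+1}\ge(q-1)\rho_i-(\mu_{i+1}-\mu_i)$. It follows that
\[
\frac{\rho_s}{(q-1)^{s-1}}\ge\rho_1-\sum_{i=1}^{s-1}\frac{\mu_{i+1}-\mu_i}{(q-1)^i}\ge\rho_1-\frac{\mu_s-\mu_1}{q-1}\ge\frac{q-2}{q-1}\cdot\frac D2 .
\]
The two values on the outgoing edges of the $s$-th node differ by~$q\rho_s$. Hence the new spread is at least
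\[
\frac{q(q-2)}{2(q-1)^2}(q-1)^sD\ge\frac38(q-1)^sD .
\]
The claim follows, since there are at most~$h$ levels.
\end{IEEEproof}

\begin{example}
For DNA, take $q=4$ and $k=1$, so that~$A$ consists of the nodes that contain a zero but do not end with one. For $\ell=5$ we have $|A|=192-81=111$ and $h=3$, and therefore $\len(\Phi_{4,5})\ge(3/8)^3\,3^{111}>10^{51}$. For $\ell=6$ we have $|A|=525$ and $h=4$, and therefore $\len(\Phi_{4,6})>10^{248}$.
\end{example}

Long permutations are also numerous. Taking $t=\lfloor n/\ell\rfloor$ in Lemma~\ref{lem:layers}, and using the second part of Lemma~\ref{lem:convert}, gives $(N-n-O(N/\ell))!$ of them. This matches the asymptotic rate of the codes in~\cite{BS}.

\begin{corollary}\label{cor:many}
For fixed $q\ge3$ and $\ell\to\infty$, there is a set of feasible permutations of rate at least $1-\frac1q-o(1)$, all of whose members have $\len(\pi)\ge2^{\Omega(N/\ell)}$.
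\end{corollary}

\subsection{The growth constant}
To show that $\kappa_{q,\ell}^{1/n}$ converges, many copies of an optimal witness are placed in a larger graph and connected in series.

\begin{lemma}\label{lem:product}
If $\delta\le\frac1{2q^2}$, then $\kappa_{q,\ell+j}\ge\kappa_{q,\ell}^{\,m}$ for every $j\ge1$, where $m\triangleq\lfloor(1-2q^2\delta)q^j\rfloor$.
\end{lemma}
\begin{IEEEproof}
Assume that $m\ge1$, and let $G'\triangleq G_q^{\ell-1+j}$. For $s\in\Sigma^j$ and $v\in A$, let $\iota_s(v)$ result from inserting~$s$ just before the last occurrence of~$0^k$ in~$v$. This preserves the level. The map $(s,v)\mapsto\iota_s(v)$ is a bijection onto the nodes of~$G'$ with level in~$[h]$. By Lemma~\ref{lem:levels}, the endpoints of an edge between two such nodes share their last marker, and hence also the~$j$ symbols before it. Therefore, for $u,v\in A$ and $\sigma,\tau\in\Sigma$,
\begin{equation}\label{eq:iso}
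\iota_s(u)\tau=\sigma\iota_{s'}(v)\quad\text{if and only if}\quad s=s'\text{ and }u\tau=\sigma v .
\end{equation}

Choose $s_1,\ldots,s_m$ in~$\Sigma^j$, all distinct. At least $(q^{-2}-\delta)n\ge n/(2q^2)$ nodes of~$A$ end with~$12$, and so do their images. Thus the sets $\iota_s(A)$ for the remaining values of~$s$, of which there are at least $2q^2\delta q^j$, contain at least $\delta nq^j$ nodes that end with~$12$. Assign a different one of these nodes to each pair $(s_i,v)$ with $v\in V\setminus A$, and denote it by $\iota_{s_i}(v)$. No edge joins two nodes that end with~$12$, and by~\eqref{eq:iso} no edge joins an assigned node to a set $\iota_{s_i}(A)$.

Let $Z\triangleq\{\iota_{s_i}(v)\mid i\in[m],\,v\in V\}$. Call $\sigma\iota_{s_i}(v)$ an \emph{$i$-copy} of~$\sigma v$, and call $\iota_{s_i}(v)\tau$ an $i$-copy of~$v\tau$. By the above, every edge that touches~$Z$ is an $i$-copy of~$e$ for exactly one pair $(i,e)$. Also, every $e\in E$ has an $i$-copy for every~$i$.

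Let $(\cT,a,b,c,d)$ be a witness for $R\triangleq\kappa_{q,\ell}$, with the circulation~$x^*$. In~$G'$, tie the $i$-copies of~$e$ and~$e'$ whenever $e=e'$ or $e,e'$ are tied in~$\cT$. For $i<m$, also tie the $(i+1)$-copies of~$c$ and~$d$ to the $i$-copies of~$a$ and~$b$, respectively. If a circulation on~$G'$ satisfies these ties, then its values on the $i$-copies define a circulation~$x_i$ on~$G$ that satisfies~$\cT$. Hence
\[
x_m(a)-x_m(b)=R^m(x_1(c)-x_1(d)).
\]

It remains to find such a circulation with $x_1(c)>x_1(d)$. Take $x_1=x^*$. Since $x^*(c)\ne x^*(d)$, each~$x_{i+1}$ can be chosen in the span of~$x^*$ and~$\one$ so that $x_{i+1}(c)=x_i(a)$ and $x_{i+1}(d)=x_i(b)$. This gives an assignment to the edges touching~$Z$ that is balanced on~$Z$. If $\phi(v)\in Z$, then $\phi(v)$ does not end with~$12$, so it lies in some $\iota_{s_i}(A)$. By Lemma~\ref{lem:levels} and~\eqref{eq:iso}, so does~$v$. Thus the complement of~$Z$, which contains the all-zero node, is closed under~$\phi$, and Lemma~\ref{lem:extend} completes the proof.
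\end{IEEEproof}

\begin{theorem}\label{thm:limit}
For every $q\ge3$, the limit $\lambda_q\triangleq\lim_{\ell\to\infty}\len(\Phi_{q,\ell})^{1/q^{\ell-1}}$ exists, and $q-1\le\lambda_q\le q$.
\end{theorem}
\begin{IEEEproof}
By Corollary~\ref{cor:sandwich} it suffices to consider $c_\ell\triangleq q^{1-\ell}\log\kappa_{q,\ell}$. Choose $k=k(\ell)$ as in Lemma~\ref{lem:levels}, so that $\delta=\delta_\ell\to0$. Lemma~\ref{lem:det}, and Lemma~\ref{lem:layers} with $t=|A|$, give
\[
(1-\delta_\ell)\log(q-1)-\ell q^{1-\ell}\log(8/3)\le c_\ell\le\log q .
\]
For every large~$\ell$, Lemma~\ref{lem:product} gives $\liminf_{i\to\infty}c_i\ge(1-2q^2\delta_\ell)c_\ell$. Taking the upper limit over~$\ell$ shows that $\liminf c_\ell\ge\limsup c_\ell$.
\end{IEEEproof}

\section{The Difficulty of Deciding Feasibility}\label{sec:universal}
In this section~$q$ is fixed, and an arbitrary system $Wz>0$ is encoded by one permutation. The main obstacle is that a permutation must order \emph{all} entries, whereas the order of the coordinates of a solution is not known in advance. It is overcome by adding a large multiple of a known circulation, which settles every comparison that is irrelevant to the system. A related shifting device appears in Shor's proof of Mn\"ev's universality theorem~\cite{Shor}.

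\begin{definition}
An \emph{anchored system} is a list of inequalities of the form $t_a+t_b>t_c+t_d$, in which every variable~$t_j$ appears, together with distinct integers~$u_j$, called \emph{anchors}, such that $u_a+u_b=u_c+u_d$ for every inequality in the list.
\end{definition}

Let $W\in\bZ^{m\times k}$ have no zero row or column, and let $s\triangleq\sum_{i,j}|W_{ij}|$.

\begin{lemma}\label{lem:normal}
There is an anchored system with $2s+2m\le4s$ inequalities and anchors of size~$O(s^2)$, and a linear map that sends the vector of anchors to zero and sends the set of solutions onto $\{z\in\bR^k\mid Wz>0\}$.
\end{lemma}
\begin{IEEEproof}
For $j\in\{0,1,\ldots,k+1\}$ introduce variables $\xi_j,\eta_j$, and let $\Delta_j\triangleq\xi_j-\eta_j$. The linear map is given by $z_j\triangleq\Delta_j-\Delta_0$ for $j\in[k]$.

Consider row~$i$, and let $P\triangleq\sum_j|W_{ij}|$. Then $(Wz)_i$ is a sum of~$P$ terms of the form~$\Delta_j$ and~$P$ terms of the form~$-\Delta_j$, with $0\le j\le k$. Let $\gamma_1,\ldots,\gamma_{2P+2}$ list the positive terms, then~$\Delta_{k+1}$, then the negative terms, and finally~$-\Delta_{k+1}$. Introduce for this row new variables~$\zeta_g$, indexed modulo $2P+2$, and the inequalities
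\begin{equation}\label{eq:ring}
\gamma_g+\zeta_{g-1}-\zeta_g>0,\qquad g\in[2P+2].
\end{equation}
They have the required form. They can be solved for the~$\zeta_g$ if and only if $\sum_g\gamma_g=(Wz)_i$ is positive.

Choose the anchors so that $\Delta_j=1$ for $j\le k$, $\Delta_{k+1}=s+1$, and $\zeta_g-\zeta_{g-1}=\gamma_g$. Then $\zeta_g-\zeta_0$ runs through $0,1,\ldots,P$ and $P+s+1,P+s,\ldots,s+1$, which are distinct numbers in $[0,2s+1]$. Placing all the~$\eta_j$, and the~$\zeta_0$ of all rows, at different multiples of $2s+2$ makes the anchors distinct.
\end{IEEEproof}

Now let $\ell\ge5$, and let~$U$ be the set of nodes~$v$ with $v_1=v_{\ell-1}=2$, $v_2\ne2$, and $v_{\ell-2}\ne2$. It has $(q-1)^2q^{\ell-5}$ elements, and no edge joins two of them. Given an anchored system with at most~$|U|$ inequalities, assign to each inequality its own node of~$U$, and let~$Z$ be the set of assigned nodes. An edge that does not touch~$Z$ is called \emph{plain}. The next lemma is proved in the Appendix.

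\begin{lemma}\label{lem:strings}
\begin{enumerate}
\item For $v\in U$ and $\sigma,\tau\in\Sigma$, the closed string $\sigma v\tau0^\ell$ visits~$U$ exactly once, entering by~$\sigma v$ and leaving by~$v\tau$.
\item Let $X_1,\ldots,X_M$ be all the closed strings $e\beta^\ell\gamma\alpha^\ell$ with~$e$ plain, $\alpha,\beta\in\{0,1\}$, and $\gamma\in\{0,2\}$. They use only plain edges. For every plain edge~$e$ and every edge $e'\ne e$, one of them contains~$e$ but not~$e'$.
\end{enumerate}
\end{lemma}

Let $p_{\sigma,v,\tau}$ be the profile vector of $\sigma v\tau0^\ell$. By the first part of the lemma, an assignment~$f$ to the edges touching~$Z$ that is balanced on~$Z$ has the explicit extension
\begin{equation}\label{eq:explicit}
\hat f\triangleq\sum_{v\in Z}\sum_{\sigma\in\Sigma}\Big(f(\sigma v)\,(p_{\sigma,v,0}-p_{0,v,0})+f(v\sigma)\,p_{0,v,\sigma}\Big)\in L .
\end{equation}
The permutation~$\pi$ of the anchored system is defined in three steps.
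\begin{enumerate}
\item Partition~$E$ into \emph{classes}. If $v\in Z$ represents $t_a+t_b>t_c+t_d$, then the edges $0v,1v,v0,v1$ are put in the classes of $t_a,t_b,t_c,t_d$, respectively. Each pair $\{\sigma v,v\sigma\}$ with $\sigma\notin\{0,1\}$ is a class, called a \emph{slack pair} of~$v$. Each plain edge forms a class by itself.
\item Let~$f$ equal~$u_j$ on the class of~$t_j$, and give the slack pairs consecutive integers above all anchors, one for each pair. Then~$f$ is balanced on~$Z$. Let $u\triangleq\hat f+\sum_{i=1}^MB^ip_{X_i}$, where~$B$ is so large that comparing entries of~$u$ amounts to comparing the vectors $(p_{X_M}(e),\ldots,p_{X_1}(e),\hat f(e))$ lexicographically. By Lemma~\ref{lem:strings}, the circulation~$u$ extends~$f$, and its level sets are exactly the classes.
\item Order the classes by increasing value of~$u$. Within a class, put the edges that enter~$Z$ before those that leave~$Z$, and break the remaining ties lexicographically.
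\end{enumerate}
Let~$e_j$ be the last edge in the class of~$t_j$ that enters~$Z$, or the first edge of this class if none does.

\begin{lemma}\label{lem:embed}
\begin{enumerate}
\item If $x\in L$ satisfies~$\pi$, then $t_j=x(e_j)$ is a solution of the anchored system.
\item For every solution~$t$ there exist $x\in L$ and $K>0$ such that $x\vDash\pi$ and $x(e_j)=t_j+Ku_j$ for all~$j$.
\item If some~$t$ satisfies all inequalities except, possibly, the one represented by~$v$, then some feasible permutation agrees with~$\pi$ on all edges outside the slack pairs of~$v$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In the class of~$t_j$, the value $x(e_j)$ is at least that of every entering edge, and at most that of every leaving edge. Hence, the balance at a node $v\in Z$ gives
\[
t_a+t_b\ge x(0v)+x(1v)=x(v0)+x(v1)+\sum_{\sigma\notin\{0,1\}}(x(v\sigma)-x(\sigma v))>x(v0)+x(v1)\ge t_c+t_d,
\]
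which proves~1).

For~2), give the edges in the class of~$t_j$ values $f'(e)$ that are close to~$t_j$ and increase along~$\pi$, with $f'(e_j)=t_j$. If they are close enough, then $\varepsilon_v\triangleq f'(0v)+f'(1v)-f'(v0)-f'(v1)$ is positive for all $v\in Z$. On each slack pair set $f'(\sigma v)=0$ and $f'(v\sigma)=\varepsilon_v/(q-2)$. Then~$f'$ is balanced on~$Z$ and orders every class as~$\pi$ does. Adding~$Ku$ to its extension~\eqref{eq:explicit}, for a large~$K$, gives the required~$x$.

For~3), the same construction applies, except that~$\varepsilon_v$ need not be positive at the given node. This affects only the order within its slack pairs. By~(F3), a small perturbation of~$x$ has distinct entries.
\end{IEEEproof}

\begin{theorem}\label{thm:universal}
Let $W\in\bZ^{m\times k}$ have no zero row or column, let $s=\sum_{i,j}|W_{ij}|$, and let $\ell\ge5$ satisfy $q^{\ell-3}\ge9s$. Then there exist a permutation~$\pi$ of~$\Sigma^\ell$ and a linear map that sends $\{x\in L\mid x\vDash\pi\}$ onto $\{z\in\bR^k\mid Wz>0\}$. In particular, $\pi$ is feasible if and only if $Wz>0$ is solvable. For the least such~$\ell$ we have $N=O(s)$, and~$\pi$ can be computed from~$W$ in space $O(\log s)$.
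\end{theorem}
\begin{IEEEproof}
Since $|U|\ge\frac49q^{\ell-3}\ge4s$, Lemma~\ref{lem:embed} applies to the system of Lemma~\ref{lem:normal}. Compose the map $x\mapsto(x(e_j))_j$ with the map of Lemma~\ref{lem:normal}, which removes the term~$Ku_j$. As for the space bound, the strings involved have length $O(\log s)$, and every $p_{X_i}(e)$ and $\hat f(e)$ is an explicit sum of polynomially many integers of polynomial size. Hence two edges can be compared in logarithmic space, and the position of an edge in~$\pi$ is found by counting.
\end{IEEEproof}

Linear programming is P-complete~\cite{DLR}, and the same now follows for feasibility. The reduction to strict homogeneous systems is included for completeness.

\begin{corollary}\label{cor:P}
For every fixed $q\ge3$, deciding whether a given permutation is feasible is P-complete under logarithmic-space reductions.
\end{corollary}
\begin{IEEEproof}
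The problem is in~P by~\cite[Sec.~IV]{RSY}. Evaluating a monotone Boolean circuit is P-complete~\cite{Goldschlager}. Number its inputs and gates $1,\ldots,k$ in topological order, with~$k$ the output. Require $z_g<0$ for a true input and $z_g>0$ for a false input. Require $z_g<z_a+z_b$ for a gate $g=a\wedge b$, and both $z_g<z_a$ and $z_g<z_b$ for a gate $g=a\vee b$. Finally, require $z_k>0$.

By induction, $z_g<0$ whenever~$g$ evaluates to true, so there is no solution if the output is true. If the output is false, a solution is given by $z_g=3^{-g}$ for false~$g$ and $z_g=-\varepsilon3^g$ for true~$g$, with a small $\varepsilon>0$. The claim follows from Theorem~\ref{thm:universal}, since~P is closed under complement.
\end{IEEEproof}

Theorem~\ref{thm:universal} also has unconditional consequences. For $y\in\bZ^V$ and an edge~$e$ from~$v$ to~$v'$, let $\nabla y(e)\triangleq y(v')-y(v)$, and let $Y_i\triangleq\sum_{j>i}\nabla y(\pi_j)$. Since $\nabla y$ is orthogonal to~$L$, we have $Y_0=0$, and summation by parts gives
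\begin{equation}\label{eq:parts}
\sum_{i=1}^{N-1}Y_i\,(x(\pi_{i+1})-x(\pi_i))=0\qquad\text{for all }x\in L .
\end{equation}
Call~$y$ a \emph{certificate} for~$\pi$ if the~$Y_i$ are nonnegative and not all zero. By linear programming duality~\cite[Ch.~7]{Schrijver}, a permutation is infeasible if and only if it has a certificate. The matching condition of~\cite[Sec.~III]{RSY} is the case in which~$\pm y$ is the indicator of one node. The \emph{cut conditions} (cf.~\cite{BS}) are obtained by allowing the indicator of any set of nodes. As in~\cite{RSY}, an order of a subset of~$E$ is called infeasible if no feasible permutation extends it.

\begin{corollary}\label{cor:nolocal}
For fixed $q\ge3$ and all large~$\ell$, there is an infeasible permutation~$\pi$ with the following properties.
\begin{enumerate}
\item Every certificate for~$\pi$ has $\max y-\min y\ge2^{\Omega(N)}$. In particular, $\pi$ violates no cut condition.
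\item Every infeasible sub-permutation of~$\pi$ has $\Omega(N)$ elements.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Let $k\triangleq\lfloor q^{\ell-3}/27\rfloor$, and let~$\pi$ encode the following system, whose rows are numbered $0,\ldots,k$ and for which $s=3k-1$:
\[
z_1>0,\qquad z_{i+1}-2z_i>0\quad(i\in[k-1]),\qquad-z_k>0 .
\]
It has no solution, but it becomes solvable when any row is removed. Removing one inequality from~\eqref{eq:ring} lifts the constraint of its row. Hence, by the third part of Lemma~\ref{lem:embed}, an infeasible sub-permutation contains an edge from a slack pair of every node of~$Z$. Since $|Z|\ge k$, this proves~2).

Let~$y$ be a certificate. Applying~\eqref{eq:parts} to the circulation~$u$ shows that $Y_i=0$ whenever~$\pi_i$ and~$\pi_{i+1}$ are in different classes. Thus $\nabla y$ sums to zero on every class, and in particular it vanishes on plain edges. The set $V\setminus Z$ is closed under~$\phi$, so~$y$ is constant on it, and we may assume that this constant is zero.

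Then $\nabla y$ equals $y(v)$ on the edges that enter $v\in Z$, and $-y(v)$ on those that leave it. The classes of the variables~$\zeta_g$ show that~$y$ takes a single value~$y_i$ on the nodes that represent row~$i$. The classes of $\xi_1,\ldots,\xi_k$ then give $\sum_iy_iW_{ij}=0$ for all~$j$. That is, $y_{j-1}=2y_j$ for $j<k$, and $y_{k-1}=y_k$. A certificate is not constant, so $y_k\ne0$ and $|y_0|\ge2^{k-1}$.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}
It was shown that the worst-case length of a feasible permutation equals the largest forced ratio up to a factor of~$2N^2$, and that it grows by a factor of about~$q$ with each node of the DeBruijn graph. Thus the full feasible set cannot serve as a code with efficient synthesis, and the restriction to special subsets in~\cite{RSY,BS} is unavoidable. By Corollary~\ref{cor:many}, a rate as high as that of~\cite{BS} gives no guarantee on the length. It was also shown that the linear program of~\cite{RSY} cannot be replaced by cut conditions or by small forbidden patterns, nor by an efficient parallel algorithm unless $\mathrm{P}=\mathrm{NC}$.

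Several questions remain. The exact value of~$\lambda_q$ was not determined, and for DNA it is only known that $3\le\lambda_4\le4$. The results concern the worst case, and they do not decide whether a uniformly random feasible permutation has polynomial length with high probability. The complexity of computing $\len(\pi)$ exactly is also left open.

\appendix[Omitted Proofs]

\begin{IEEEproof}(of Lemma~\ref{lem:cycle})
For $\ell=2$ the graph~$G$ is complete, and the claim is clear. For $\ell\ge3$, view the nodes with labels in~$\Lambda$ as the edges of a subgraph of~$G_q^{\ell-2}$. All in-degrees and out-degrees in this subgraph equal~$|\Lambda|$. The edge with label~$t$ leads from $w_1\cdots w_{\ell-2}$ to $w_2\cdots w_{\ell-2}(w_1+t)$.

If $t,t+1\in\Lambda$, then a walk of $\ell-2$ steps can add to~$w$ the vector~$t\one$ plus any $\{0,1\}$-vector. Hence~$q$ such walks can add any vector in $\bZ_q^{\ell-2}$, and the subgraph is strongly connected. It therefore has an Eulerian circuit, which is the required cycle in~$G$.
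\end{IEEEproof}

\begin{IEEEproof}(of Lemma~\ref{lem:strings})
Every node of~$U$ begins and ends with~$2$. Consider the windows of length $\ell-1$ in $\sigma v\tau0^\ell$. The one before~$v$ ends with $v_{\ell-2}\ne2$, the one after~$v$ begins with $v_2\ne2$, and all others except~$v$ begin or end in the run~$0^\ell$. This proves~1).

In $e\beta^\ell\gamma\alpha^\ell$, two windows of length $\ell-1$ are the endpoints of~$e$, which are not in~$Z$. Every other one begins or ends with~$\alpha$ or~$\beta$, and so is not in~$U$. Hence only plain edges are used.

Given $e'\ne e$, choose~$\alpha$ to differ from the first symbol of~$e'$, and~$\beta$ to differ from its last symbol. Choose $\gamma=2$ if~$e'$ does not contain the symbol~$2$, and $\gamma=0$ otherwise. Apart from~$e$, a window of length~$\ell$ either begins with~$\alpha$, or ends with~$\beta$, or consists of~$\gamma$ and of symbols from the two runs. In the last case it contains the symbol~$2$ if and only if~$e'$ does not. Thus no window equals~$e'$.
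\end{IEEEproof}

\end{document}
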